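# Fixed-point quantum search with parallel queries: Optimal error in two rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fixed-point quantum search lowers the probability of returning an unmarked item from $\epsilon$ to $\epsilon^{2q+1}$, using $q$ queries made one after another. We obtain exactly the same error in two rounds: $q-1$ simultaneous queries, followed by one more. Two rounds are necessary, since the best exponent in one round is $(3/2+o(1))q$. When the marked fraction is at least $w$, we reproduce the optimal Chebyshev error of Yoder, Low and Chuang exactly, with no extra queries, in $O(1/\sqrt w)$ rounds. This removes the factor $\log(1/\delta)$ from the depth needed for error $\delta$, and we show that the remaining depth is optimal up to a constant.

## I. Introduction

> *Many hands make light work.* (Proverb)

Suppose that a fraction $f=1-\epsilon$ of a database is marked. Classically, $q$ queries reduce the probability of returning an unmarked item to $\epsilon^{q+1}$, and all of them can be made at once. The algorithms of Grover, Patel and Tulsi [1–3] reach $\epsilon^{2q+1}$ without knowing $\epsilon$. Chakraborty, Radhakrishnan and Raghunathan [4] showed that this exponent is optimal, gave other algorithms attaining it, and treated the case where $\epsilon$ lies in a known interval.

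The strongest known form of these results is due to Yoder, Low and Chuang [5]. Given the promise $f\ge w$, put $u=1-w$ and $L=2q+1$. Their sequence of $q$ generalized Grover iterations has error

$$E_q(\epsilon)=\frac{T_L(\sqrt{\epsilon/u})^2}{T_L(1/\sqrt u)^2},\tag{1}$$

where $T_L$ is the Chebyshev polynomial. This is at most $\delta$ on $[0,u]$ for $q=O(\log(1/\delta)/\sqrt w)$, and it tends to $\epsilon^{2q+1}$ as $u\to0$. For large databases, no $q$-query algorithm has a smaller worst-case error. Indeed, its error on a random database is a polynomial of degree at most $L$ in $\epsilon$ [6], equal to 1 at $\epsilon=1$, and Chebyshev's extremal property applies.

The number of queries is therefore settled. The waiting time is not, because each query in these sequences needs the result of the previous one. We ask (i) how many rounds of queries the optimal error requires, and (ii) what can be done in a single round.

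We work in the setting of amplitude amplification. A unitary $U$ prepares $\psi=U|s\rangle$, which is marked with probability $f$. A query flips a qubit when a register is marked. A round applies a fixed number of queries to separate registers simultaneously. Our algorithms work for every $U$. Our lower bounds hold for arbitrary algorithms on databases of size $N\to\infty$.

**Theorem 1.** For every $q\ge1$, error exactly $\epsilon^{2q+1}$ is attained with $q$ queries in at most two rounds.

**Theorem 2.** (a) For every $q\ge1$ and $0<w<1$, error exactly $E_q(\epsilon)$ is attained with $q$ queries in $O(1/\sqrt w)$ rounds. Two rounds suffice if $w\ge1/2$.

(b) Let $w\le1/16$. Suppose that, for arbitrarily large $N$, some algorithm with $q$ queries in $r$ rounds has error at most $\delta$ whenever $f\ge w$. Then $\ln(1/\delta)\le C(1+qrw)$ for an absolute constant $C$.

For $\delta$ below a constant, part (b) forces $r=\Omega(1/\sqrt w)$ on any algorithm that uses $O(\log(1/\delta)/\sqrt w)$ queries.

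**Theorem 3.** Let $e(q)$ be the largest integer $e$ for which one round of $q$ queries gives error $O(\epsilon^e)$, with a constant independent of $N$. For $q\ge3$,

$$\big\lfloor 3q/2-9\sqrt{q\ln q}\big\rfloor\le e(q)\le q+1+\lceil q/2\rceil .$$

The upper bound holds for all $q$, so one round cannot reach $\epsilon^{2q+1}$ when $q\ge2$.

Parallel search at constant error is well understood [7,8]. Depth can also be reduced by repeating shallow runs (see [9]), but repeating short Chebyshev sequences loses a constant factor in the error exponent. Two earlier ideas are close to ours:

(a) Martyn *et al.* [10] distribute the factors of a polynomial over several registers. Their task is trace estimation, and their measurement overhead is exponential in the number of registers. For search we find no overhead in queries.

(b) Ambainis, Iraids and Smotrovs [11] use a query to produce a pair of indices with different values, in exact algorithms for threshold functions. We use a version of this device that works for any $U$.

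Section II gives the two-round search, and Section III extends it to the Chebyshev error. Section IV treats a single round, and Section V gives an example.

## II. The Two-Round Search

Write $\psi=g+v$, where $g$ and $v$ are the marked and unmarked parts, so that $\|g\|^2=f$ and $\|v\|^2=\epsilon$. The vector $\chi=\epsilon g-fv$ is orthogonal to $\psi$, and

$$g=f\psi+\chi,\qquad v=\epsilon\psi-\chi,\qquad\|\chi\|^2=\epsilon f.\tag{2}$$

Whether a register is in the state $\psi$ can be tested coherently using $U^\dagger$ and $U$, without a query. The algorithm is as follows.

- **Round 1.** Prepare $q-1$ copies of $\psi$, query them all, and measure the answers. If a register is marked, return it.
- Otherwise, test each register for the state $\psi$.
- **Round 2, if some register is not in $\psi$.** Antisymmetrize it with a fresh copy of $\psi$, and query the first member of the pair. Return that member if it is marked, and the second member otherwise.
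- **Round 2, if every register is in $\psi$.** Run the one-query algorithm of [1], whose error is $\epsilon^3$.

### A. Analysis

By Eq. (2), each register ends the first round in the state $g$, $\chi$ or $\psi$, up to normalization. The respective probabilities are $f$, $\epsilon f$ and $\epsilon^2$.

The outcome $\chi$ is as good as a success, because

$$\chi\otimes\psi-\psi\otimes\chi=g\otimes v-v\otimes g.\tag{3}$$

Exactly one register in this state is marked, and one query tells us which. The state can also be prepared exactly. Swap $\chi$ and $\psi$ under the control of a qubit in $(|0\rangle-|1\rangle)/\sqrt2$. Then flip that qubit if the first register is in $\psi$. Since $\chi\perp\psi$, the qubit returns to $|0\rangle$.

An error can thus occur only when all $q-1$ registers return to $\psi$. Its probability is $\epsilon^{2(q-1)}\epsilon^3=\epsilon^{2q+1}$, which proves Theorem 1. ∎

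The second round needs one query however many registers there are. This is why nothing is lost in comparison with the sequential algorithms.

### B. Longer Tests

We next replace the amplitude $\epsilon$ of the inconclusive outcome by other polynomials. The following lemma is a real, vector-valued form of the degree-lowering argument of quantum signal processing [12,13]. Vector-valued polynomials describe states of an ancilla.

**Lemma 1.** Let $\alpha(\epsilon),\beta(\epsilon)$ be real vector polynomials of degrees at most $n$ and $n-1$, with $|\alpha|^2+\epsilon f|\beta|^2=1$. Then $n$ queries prepare $\alpha\otimes\psi+\beta\otimes\chi$.

*Proof.* The case $n=0$ is trivial. For $n\ge1$ we lower the degree by a reversible step that uses one query.

Comparing coefficients of $\epsilon^{2n}$ gives $|\alpha_n|=|\beta_{n-1}|$. Apply an orthogonal map to the ancilla, conditioned on the register being orthogonal to $\psi$, so that $\beta_{n-1}=-\alpha_n$. The state is now $A\otimes g+B\otimes v$, where $A=\alpha+\epsilon\beta$ and $B=\alpha-f\beta$ have degree at most $n-1$.

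From $f|A|^2+\epsilon|B|^2=1$ we get $|A_{n-1}|=|B_{n-1}|$. Hence a reflection in a hyperplane, or the identity, takes $A_{n-1}$ to $B_{n-1}$. Applying it when the register is marked is a controlled sign flip, and costs one query. If it takes $A$ to $\tilde A$, the new polynomials are $\tilde\beta=\tilde A-B$ and $\tilde\alpha=\tilde A-\epsilon\tilde\beta$. Their degrees are at most $n-2$ and $n-1$. ∎

Call a real polynomial $p$ a *test* if $p^2\le1$ on $[0,1]$ and $p^2\ge1$ on $[1,\infty)$. Call it a *closing polynomial* if the same inequalities hold for $\epsilon p^2$.

**Lemma 2.** Let $p_1,\dots,p_m$ be tests of degree at most $n$, and let $p_0$ be a closing polynomial of degree $1\le d\le n+1$. Then error $\epsilon\prod_{j=0}^m p_j^2$ is attained with $\sum_{j=0}^m\deg p_j$ queries in at most $n+1$ rounds.

*Proof.* For a test $p$, the polynomial $(1-p^2)/f$ is nonnegative on $[0,\infty)$. Every such polynomial has the form $|B|^2+\epsilon|C|^2$ with real vector polynomials $B,C$ [14]. Their degrees here are below $\deg p$. Lemma 1, with $\alpha=(p,fB,0)$ and $\beta=(0,B,C)$, prepares

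$$|0\rangle\,p\,\psi+|1\rangle B\otimes g+|2\rangle C\otimes\chi$$

using $\deg p$ queries.

For the closing polynomial, $(1-\epsilon p_0^2)/f$ is nonnegative on the real line. It therefore equals $|A|^2$ for a real vector polynomial $A$ of degree $d$. Rotate $A$ so that its leading coefficient equals that of $B=(p_0,0)$. Lemma 1, with $\beta=A-B$ and $\alpha=A-\epsilon\beta$, prepares $A\otimes g+B\otimes v$ in $d$ queries. This closing circuit has error $\epsilon p_0^2$.

Run all the tests in parallel, together with the first $d-1$ queries of the closing circuit. Then measure the flags of the tests. A flag 1 supplies a marked item. A flag 2 supplies one in the last round, by Eq. (3). If all flags are 0, which has probability $\prod_{j\ge1}p_j^2$, spend the last round on completing the closing circuit. ∎

## III. Chebyshev Search in Few Rounds

The error (1) factorizes as

$$E_q(\epsilon)=\epsilon\prod_{k=1}^q\Big(\frac{\epsilon-a_k}{1-a_k}\Big)^2,\qquad a_k=u\sin^2\frac{\phi_k}2,\qquad\phi_k=\frac{2\pi k}L.\tag{4}$$

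If $u\le1/2$, each linear factor is both a test and a closing polynomial. Lemma 2 then gives two rounds.

For larger $u$, individual factors can exceed 1 in modulus, so they must be grouped. On $[u,\infty)$, every product of factors is positive and increasing, and it equals 1 at $\epsilon=1$. We therefore only need to bound each group by 1 on $[0,u]$.

Put $\eta=\operatorname{artanh}\sqrt w\ge\sqrt w$ and $n=\lceil52/\eta\rceil$. If $q<6n$, we use the whole product as the closing polynomial, which takes $q$ rounds. Otherwise write $q=mn+d$ with $n\le d<2n$, so that $m\ge4$. We shall find $m$ tests of degree $n$ and a closing polynomial of degree $d$. Lemma 2 then gives at most $2n$ rounds.

### A. Dividing the Zeros

To a group of indices $J$ attach the set of angles $Z=\{\pm\phi_k:k\in J\}$, including also the angle $0$ for the closing group. Put $D=|Z|$, and measure the departure of $Z$ from uniformity by

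$$M_Z(t)=\sum_{k\in J}(t-\phi_k)_++\frac t2\,[0\in Z]-\frac{Dt^2}{4\pi},\qquad0\le t\le\pi.$$

This function is additive over disjoint sets. For an odd number $D$ of equally spaced angles including $0$, direct evaluation gives $0\le M_Z\le\pi/(4D)$.

**Lemma 3.** The indices can be divided into a closing group of size $d$ and $m$ groups of size $n$, each with $|M_Z|\le5\pi/n$.

*Proof.* Let $D_0=2d+1$, so that $L\ge3D_0$. Define

$$S_j=\sum_{i\le j}\frac{iL}{D_0},\qquad k_j=\lfloor S_j\rfloor-\lfloor S_{j-1}\rfloor\quad(1\le j\le d).$$

The rounding errors $k_j-jL/D_0$, and all their partial sums, have modulus less than 1. Hence the $k_j$ lie in $\{1,\dots,q\}$, and successive ones differ by at least 2. They form the closing group.

Compare its function $M_0$ with that of the equally spaced angles $2\pi j/D_0$. The indices for which both angles lie below $t$ contribute a partial sum of rounding errors. At most one further index contributes. Thus

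$$|M_0|\le\frac{\pi}{4D_0}+\frac{4\pi}L\le\frac\pi{2n}.$$

Cut the remaining $mn$ positive angles into $n$ consecutive batches of size $m$. Each batch has width at most $\Delta=4\pi m/L\le2\pi/n$. Deal out the batches in order, one angle to each group, giving smaller angles to groups with larger running sums.

Any two running sums always differ by at most $\Delta$. This is because a difference in $[0,\Delta]$ is decreased at the next step by an amount in $[0,\Delta]$. At most one batch straddles $t$, so the functions of two groups satisfy $|M_i(t)-M_j(t)|\le2\Delta$.

Finally, $\sum_{i=0}^mM_i$ is the function of the full grid of $L$ angles. Therefore

$$|M_i|\le2\Delta+\frac1m\Big(\frac\pi{4L}+\frac\pi{2n}\Big)\le\frac{5\pi}n.\qquad∎$$

### B. Analysis

Let $P_Z(z)=\prod_{\theta\in Z}(1-ze^{-i\theta})$, and substitute $\epsilon=\frac u4(2-z-z^{-1})$. The interval $[0,u]$ corresponds to $|z|=1$, and $\epsilon=1$ corresponds to $z=-e^{-2\eta}$. Also,

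$$\epsilon-a_k=-\frac u{4z}(1-ze^{i\phi_k})(1-ze^{-i\phi_k}),\qquad\epsilon=-\frac u{4z}(1-z)^2.$$

The quantity to be bounded on $[0,u]$ is $|p|$ for a test and $\sqrt\epsilon\,|p_0|$ for the closing group. In both cases it equals

$$\frac{|P_Z(e^{i\phi})|}{e^{D\eta}\,|P_Z(-e^{-2\eta})|}.\tag{5}$$

Extend $M_Z$ to an even $2\pi$-periodic function. Then $M_Z''=\sum_{\theta\in Z}\delta_\theta-D/2\pi$ as distributions. For $y>0$, the kernel $k(t)=\ln|1-e^{-y+it}|$ has mean zero, and

$$\int_0^{2\pi}|k''|\,dt\le\int_0^{2\pi}\frac{e^{-y}\,dt}{|1-e^{-y+it}|^2}=\frac\pi{\sinh y}\le\frac\pi y.$$

Two integrations by parts, together with Lemma 3, give

$$\big|\ln|P_Z(e^{-y+i\phi})|\big|=\Big|\int_0^{2\pi}k''(\phi-t)M_Z(t)\,dt\Big|\le\frac{5\pi^2}{ny}.\tag{6}$$

We have $|1-e^{it}|\le e^{y/2}|1-e^{-y+it}|$ and $2n\le D<4n$. Taking $y=1/n$ bounds the logarithm of the numerator of (5) by $2+5\pi^2<52$. Taking $y=2\eta$ shows that the logarithm of the denominator is at least $2n\eta-5\pi^2/(2n\eta)>103$. The ratio is less than 1, which proves Theorem 2(a). ∎

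The constant is much smaller when $L$ has a suitable divisor. Let $\ell\ge3$ divide $L$, with $\ell\ge0.882/\sqrt w$. Put $X(\epsilon)=T_\ell(\sqrt{\epsilon/u})^2$, so that $X(1)=\cosh^2\ell\eta\ge2$. The identity $T_L=T_{L/\ell}\circ T_\ell$ splits $E_q$ into a closing factor $\epsilon p_0^2=X/X(1)$ and the squares of tests $(X-c_j)/(X(1)-c_j)$, with $0\le c_j\le1$. In this case $\ell+1$ rounds suffice.

### C. Optimality of the Depth

Let $\mathcal E(f)$ be the error of an algorithm when each item is marked independently with probability $f$. It is a polynomial with $\mathcal E(0)=1$. We show that, with $r$ rounds,

$$|\mathcal E(f)|\le\tfrac32e^{164qr|f|}\qquad\text{for complex }|f|\le\tfrac14.\tag{7}$$

Defer all measurements. As in [15], hold the random database in a quantum register, here $(\cos\theta|0\rangle+\sin\theta|1\rangle)^{\otimes N}$ with $f=\sin^2\theta$. Rotate each of these qubits so that it starts in $|0\rangle$.

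Let round $t$ have $q_t$ queries. In a suitable basis of the query registers, it applies

$$Z_\theta=\begin{pmatrix}c&-\sigma\\-\sigma&-c\end{pmatrix},\qquad c=\cos2\theta,\quad\sigma=\sin2\theta,$$

to at most $q_t$ distinct database qubits. The final state $\Xi(\theta)$ is entire in $\theta$. By analytic continuation, $\mathcal E=\langle\Xi(\bar\theta)|\Pi_\theta|\Xi(\theta)\rangle$, where $\Pi_\theta$ applies $(1+Z_\theta)/2$ to the database qubit named by the output. Its norm is $|1-f|+|f|\le3/2$.

After round $t$, weight the state by $\operatorname{diag}(1,2^{1-t/r})^{\otimes N}$. This weight commutes with the operations between rounds. It fixes the initial state and is the identity at $t=r$.

Put $\rho=2^{-1/r}\le1-1/(2r)$. During a round, each unqueried qubit contributes the contraction $\operatorname{diag}(1,\rho)$ to the weighted evolution. Each queried qubit contributes a matrix whose entries are bounded in modulus by those of

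$$\begin{pmatrix}|c|&2|\sigma|\\2|\sigma|&\rho|c|\end{pmatrix}.$$

Here $1/2\le|c|\le1+2|f|$ and $|\sigma|^2\le5|f|$. The norm of this matrix is therefore at most

$$|c|+\frac{4|\sigma|^2}{(1-\rho)|c|}\le1+82r|f|.$$

Hence $\|\Xi(\theta)\|\le e^{82qr|f|}$, and the same holds at $\bar\theta$. This proves (7).

Under the hypothesis of Theorem 2(b), $0\le\mathcal E\le\delta+o(1)$ on $[2w,3w]$ as $N\to\infty$. Apply the two-constants theorem [16] to the disc $|f|<4w$ with this segment removed. It gives

$$1=\mathcal E(0)\le(\delta+o(1))^\omega\big(\tfrac32e^{656qrw}\big)^{1-\omega},$$

where $\omega>0$ is the harmonic measure of the segment at $0$. By scaling, $\omega$ does not depend on $w$. Theorem 2(b) follows. ∎

## IV. Searching in a Single Round

In this section, a prime denotes evaluation at a second variable $\epsilon'$, with $f'=1-\epsilon'$.

### A. The Limit on the Exponent

Let $x_i=1$ mean that item $i$ is marked. After one round the state is

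$$\Psi_x=\sum_{|S|\le q}(-1)^{\sum_{j\in S}x_j}\varphi_S,$$

with mutually orthogonal vectors $\varphi_S$. Let $\{\Lambda_i\}$ be the final measurement. Fix $x_i=0$ in $\Lambda_i^{1/2}\Psi_x$, and expand the result in the products $\prod_{j\in S}(x_j-f)$. The coefficients with $|S|=k$ are polynomials in $\epsilon$ of degree at most $q-k$. Collect them, over all $i$ and $S$, into one vector polynomial $V_k$. Define $G_k$ in the same way with $x_i=1$.

On a random database, the probabilities of error and success are

$$\epsilon\sum_k(\epsilon f)^k|V_k|^2\qquad\text{and}\qquad f\sum_k(\epsilon f)^k|G_k|^2.\tag{8}$$

Now draw two databases with disjoint marked sets. Independently for each $j$, let $(x_j,y_j)$ be $(1,0)$, $(0,1)$ or $(0,0)$, with probabilities $f$, $f'$ and $1-f-f'$. The covariance of $x_j$ and $y_j$ is $-ff'$. Averaging $\langle\Psi_x,\Psi_y\rangle=\sum_i\langle\Psi_x,\Lambda_i\Psi_y\rangle$ gives the polynomial identity

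$$Q(f+f')=\sum_k(-ff')^k\Big[(1-f-f')\langle V_k,V_k'\rangle+f'\langle V_k,G_k'\rangle+f\langle G_k,V_k'\rangle\Big].\tag{9}$$

Here $Q(t)=\sum_S\|\varphi_S\|^2(1-2t)^{|S|}$ has degree at most $q$, and $Q(0)=1$.

By (8), the coefficients of $V_k$ and $G_k$ are bounded independently of $N$. Their number is also bounded. We may therefore pass to a subsequence $N\to\infty$ along which their Gram matrix and $Q$ converge. An error bound $C\epsilon^e$ on every database gives the same bound on the first expression in (8) in the limit.

Suppose that $V_k\ne0$ vanishes to order $j$ at $\epsilon=0$. Then $1+k+2j\ge e$ and $k+j\le q$, so $j\ge e-q-1$. Every monomial on the right of (9) thus has degree at least $e-q-1$ in one of $\epsilon,\epsilon'$. If $d=\deg Q$, the left side contains the monomial $\epsilon^{\lfloor d/2\rfloor}\epsilon'^{\lceil d/2\rceil}$. Hence $e-q-1\le\lceil q/2\rceil$, which is the upper bound of Theorem 3.

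### B. The Algorithm

Put $b=(1+\epsilon)/2$ and $\alpha=(b,\sqrt3f/2)$, and let $\beta$ be a constant unit vector. Since $|\alpha|^2+\epsilon f=1$, Lemma 1 prepares $\alpha\otimes\psi+\beta\otimes\chi$ with one query. Prepare $q$ copies in parallel, and add one register in the state $\psi$.

We can detect coherently which registers hold $\chi$, and permute them, without queries. This gives

$$\sum_k|k\rangle\,\Phi_k(\epsilon)\otimes\chi^{\otimes k}\otimes\psi^{\otimes(q+1-k)},\qquad\langle\Phi_k,\Phi_k'\rangle=\binom qkK^{q-k},$$

where $K=bb'+3F/4$ and $F=ff'$.

Conditioned on $k$, apply an ancilla isometry $\Phi_k\mapsto R_k\oplus B_{k-1}$, with $B_{-1}=B_q=0$. On the first summand, move a $\psi$ to the output register. On the second, move a $\chi$ there and lower $k$ by one. Erase the label of the summand by testing the output for $\psi$. The state becomes

$$\sum_k|k\rangle\otimes\chi^{\otimes k}\otimes\psi^{\otimes(q-k)}\otimes(R_k\otimes\psi+B_k\otimes\chi).$$

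By (2), its error is

$$\epsilon\sum_k(\epsilon f)^k|R_k-fB_k|^2.\tag{10}$$

To choose the isometries, define power series $\Gamma_k(\epsilon,\epsilon')$ by

$$\sum_k\Gamma_kt^k=\frac{(K+t)^q}{F+t},\qquad\text{so that}\qquad F\Gamma_k+\Gamma_{k-1}=\binom qkK^{q-k}.\tag{11}$$

Let $n_k=\max(0,\lceil(e-k)/2\rceil)$. Write $[\Gamma]_n$ for the matrix of coefficients of $\epsilon^i\epsilon'^j$ with $i,j<n$.

**Lemma 4.** If $q\ge3$ and $e=\lfloor3q/2-9\sqrt{q\ln q}\rfloor$, every $[\Gamma_k]_{n_k}$ is positive semidefinite.

Granting this, choose vector polynomials $\tilde B_k$ whose coefficients have these Gram matrices, and put $\tilde B_{-1}=0$. By (11), the first $n_k$ coefficients of $\Phi_k$ have the same Gram matrix as those of $f\tilde B_k\oplus\tilde B_{k-1}$. This includes $k=q+1$, where $\Phi_{q+1}=0$.

Choose an isometry that matches these coefficients, and extend it using new dimensions in the first summand. Then

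$$R_k=f\tilde B_k+O(\epsilon^{n_k}),\qquad B_k=\tilde B_k+O(\epsilon^{n_{k+1}}).$$

The $k$th term of (10) is $O(\epsilon^{1+k+2n_{k+1}})=O(\epsilon^e)$. So the lower bound of Theorem 3 follows from Lemma 4.

### C. Proof of Lemma 4

*Removing a positive part.* Put $h=K-F=bb'-F/4=(\epsilon+\epsilon')/2$ and $y=3F/4+t$. Then

$$\frac{(K+t)^q-h^q}{F+t}=\sum_{j\ge1}\binom qj(bb')^{q-j}\sum_{i=0}^{j-1}y^{j-1-i}(-F/4)^i.$$

Compare the two sides with other polynomials coefficient by coefficient in $bb'$, $F$ and $t$. Pairing consecutive terms shows that the inner sum is at least $\frac23y^{j-1}$, because $y-F/4\ge\frac23y$. The whole expression is therefore at least $\frac23(K+t)^{q-1}$. Monomials in $bb'$ and $F$ have positive semidefinite coefficient matrices, so

$$\Gamma_k\succeq\frac23\binom{q-1}kK^{q-1-k}+(-1)^k\frac{h^q}{F^{k+1}}.\tag{12}$$

If $2(n_k-1)<q$, the last term has no coefficient in the block, and we are done. Otherwise $k+1\le e-q<q/2$.

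*Changing variables.* Substitute $\epsilon=2x/(1+x)$ and multiply by $[(1+x)(1+x')]^{q-1-k}$. Both steps act on the coefficient block by an invertible congruence. The first term of (12) becomes $\frac23\binom{q-1}k(1+3xx')^{q-1-k}$. This is diagonal, with entries $\frac23W_m$, where

$$W_m=\frac{3^m(q-1)!}{k!\,m!\,(q-1-k-m)!}.$$

Up to sign, the second term becomes

$$Y=\frac{[x(1+x')+x'(1+x)]^q}{[(1-x)(1-x')]^{k+1}},$$

whose coefficients are nonnegative. The block has size at most $q$, so it suffices to prove

$$Y_{mm'}\le\frac2{3q}\sqrt{W_mW_{m'}}\qquad(m,m'<n_k).\tag{13}$$

For $x,x'\in(0,1)$ we have $Y_{mm'}\le Y(x,x')x^{-m}x'^{-m'}$. For any $\lambda>0$, the Cauchy–Schwarz inequality gives

$$x(1+x')+x'(1+x)\le\sqrt{H(x)H(x')},\qquad H(x)=\lambda x^2+(1+x)^2/\lambda.$$

Set $\kappa=(k+1)/q$, $\mu=m/q$ and $\nu=1-\kappa-\mu$. The expansion of $(\kappa+\mu+\nu)^q=1$ has at most $(q+1)^2$ terms, and the largest has exponents $\kappa q,\mu q,\nu q$. Hence $W_m\ge[\kappa^\kappa(\mu/3)^\mu\nu^\nu]^{-q}/(q(q+1)^2)$. Combining these bounds,

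$$\frac{Y_{mm'}}{\sqrt{W_mW_{m'}}}\le q(q+1)^2e^{q[\Theta(\mu)+\Theta(m'/q)]/2},\tag{14}$$

where

$$\Theta(\mu)=\inf_{0<x<1}\ln\frac{H(x)}{(1-x)^{2\kappa}x^{2\mu}}+\kappa\ln\kappa+\mu\ln\frac\mu3+\nu\ln\nu.$$

Let $\mu_*=3/4-\kappa/2$ and $\tau=9\sqrt{\ln q/q}$. Since $2m+k+1\le e$, we have $\mu\le\mu_*-\tau/2$. Define $x_*\in(0,1)$ by $\kappa=(1-x_*)^2/(2(1+x_*)^2)$, and choose $\lambda=(1+x_*)/x_*>2$.

*The value at $\mu_*$.* Put $s=1/2-\kappa=2x_*/(1+x_*)^2$, so that $\mu_*=(1+s)/2$ and $\nu_*=s/2$. Taking $x=x_*$ gives $\Theta(\mu_*)\le\Omega(\kappa)$, where

$$\Omega(\kappa)=\ln\frac{2x_*(1+x_*)}{(1-x_*)^{2\kappa}x_*^{2\mu_*}}+\kappa\ln\kappa+\mu_*\ln\frac{\mu_*}3+\nu_*\ln\nu_*.$$

The partial derivative in $x_*$ vanishes, because $x_*/(1+x_*)+2\kappa x_*/(1-x_*)=s$. Therefore

$$e^{d\Omega/d\kappa}=\frac{\kappa x_*}{(1-x_*)^2}\sqrt{\frac3{\mu_*\nu_*}}=\frac{\sqrt3}2\sqrt{\frac s{1+s}}\le\frac12.$$

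Since $\Omega\to0$ as $\kappa\to0$, we conclude that $\Theta(\mu_*)\le0$.

*The slope below $\mu_*$.* For $\mu>0$, the expression being minimized is strictly convex in $\ln x$. Its minimizer satisfies

$$1-\mu=\frac{1+x}{\lambda^2x^2+(1+x)^2}-\frac{\kappa x}{1-x}\le\frac{1+x}{1+2x+5x^2}\le\frac14+(1-x).$$

It follows that $\mu/\nu\ge x(1+5x)/(1+x)$ and $1-x\ge\mu_*-\mu$. Thus

$$\frac{d\Theta}{d\mu}=\ln\frac\mu{3\nu x^2}\ge\ln\frac{1+5x}{3x(1+x)}\ge\ln\Big(1+\frac{2(1-x)}3\Big)\ge\frac{1-x}2\ge\frac{\mu_*-\mu}2.$$

Integrating gives $\Theta(\mu)\le-\tau^2/16$, and this extends to $\mu=0$ by continuity. The right side of (14) is then at most $q(q+1)^2q^{-81/16}$, which is at most $2/(3q)$ for $q\ge3$. This proves (13), and with it Lemma 4 and Theorem 3. ∎

## V. An Example with Limited Waiting Time

Suppose that at least three quarters of the items are marked, and that we can afford 13 queries but only two rounds. The following worst-case errors come directly from the formulas above.

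**Classical:** Check 13 random items, and guess a fourteenth if all are unmarked. The error is $4^{-14}\approx4\times10^{-9}$.

**Repeated quantum search:** Run seven copies of the one-query algorithm of [1], and check six of the answers in the second round. The error is $4^{-21}\approx2\times10^{-13}$.

**Two-round search:** Theorem 1 gives $4^{-27}\approx6\times10^{-17}$ without using the promise. Theorem 2 uses it, and gives $T_{27}(2)^{-2}\approx5\times10^{-31}$. For large databases, 13 sequential queries can do no better.

## VI. Conclusion

The fixed-point error $\epsilon^{2q+1}$ does not require a long chain of dependent queries. To leading order in $q$, the error exponent per query is $1$ classically, $3/2$ with one quantum round, and $2$ with two or more. Under the promise $f\ge w$, the optimal error is attained in $O(1/\sqrt w)$ rounds, however small that error is.

The price is space: the algorithms use $O(q)$ registers for Theorem 1 and $O(1+q\sqrt w)$ for Theorem 2, where the sequential algorithms use one. We have also made no attempt to minimize the gate count of the one-round algorithm.

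Three questions remain. What is the best constant in the $O(1/\sqrt w)$ depth? What is the exact value of $e(q)$? And which exponents are possible when every round must contain the same number of queries?

## References

1. L. K. Grover, A. Patel and T. Tulsi, *Quantum algorithms with fixed points: The case of database search*, quant-ph/0603132.
2. L. K. Grover, Phys. Rev. Lett. **95**, 150501 (2005).
3. T. Tulsi, L. K. Grover and A. Patel, *A new algorithm for fixed point quantum search*, quant-ph/0505007.
4. S. Chakraborty, J. Radhakrishnan and N. Raghunathan, *Bounds for error reduction with few quantum queries*, LNCS **3624**, 245 (2005).
5. T. J. Yoder, G. H. Low and I. L. Chuang, Phys. Rev. Lett. **113**, 210501 (2014).
6. R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, J. ACM **48**, 778 (2001).
7. C. Zalka, Phys. Rev. A **60**, 2746 (1999).
8. S. Jeffery, F. Magniez and R. de Wolf, *Optimal parallel quantum query algorithms*, arXiv:1309.6116.
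9. D. Ramos and D. Magano, *Quantum-classical algorithm interpolation for spatial search*, arXiv:2610.19255.
10. J. M. Martyn, Z. M. Rossi, K. Z. Cheng, Y. Liu and I. L. Chuang, *Parallel quantum signal processing via polynomial factorization*, arXiv:2409.19043.
11. A. Ambainis, J. Iraids and J. Smotrovs, *Exact quantum query complexity of EXACT and THRESHOLD*, arXiv:1302.1235.
12. A. Gilyén, Y. Su, G. H. Low and N. Wiebe, *Quantum singular value transformation and beyond*, arXiv:1806.01838.
13. J. Haah, Quantum **3**, 190 (2019).
14. G. Pólya and G. Szegő, *Problems and Theorems in Analysis II* (Springer, 1976), Part VI.
15. M. Zhandry, *How to record quantum queries, and applications to quantum indifferentiability*, CRYPTO 2019.
16. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Section 4.3.
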